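\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Second-order term of the minimal harmonic measure]{The second-order term of the minimal harmonic measure on the square and triangular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Let $\M_n(\G)$ be the least positive harmonic measure of a point in an $n$-point subset of a lattice $\G$. Cai, Procaccia and Zhang showed that $\M_n(\G)=\lambda^{-n+\Theta(\sqrt n)}$ on the regular planar lattices, with an explicit $\lambda=\lambda(\G)$. For the square lattice $\Z^2$ and the triangular lattice $\T$, we determine $\M_n$ up to a polynomial factor:
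\[
n^{-C}\lambda^{-n+\beta\sqrt n}\le \M_n(\G)\le n^{-c}\lambda^{-n+\beta\sqrt n}.
\]
Here $\beta(\T)=\sqrt6$ and $\beta(\Z^2)=\sqrt{10+4\delta-\delta^2}$, where $\delta=-\log_{2+\sqrt3}\big(1-\frac1{8\sqrt3}\big)$. On $\Z^2$ the optimum is approached by an octagonal maze, and the square spiral is not optimal at this order.
\end{abstract}

\section{Introduction}

This paper asks how small the harmonic measure of a point in a planar lattice can be without vanishing. For a finite set $A$ of vertices and $y\in A$, the harmonic measure from infinity is
\[
\HH_A(y):=\lim_{|x|\to\infty}\mathbb P_x(\text{simple random walk first enters $A$ at $y$}).
\]
The quantity of interest is
\begin{equation}
\M_n(\G):=\inf\{\HH_A(0): 0\in A,\ |A|=n,\ \HH_A(0)>0\}.
\end{equation}
No connectivity is required of $A$.

Large values of harmonic measure are controlled by the discrete Beurling estimate \cite{Kes,LL04}, a basic tool for diffusion limited aggregation. Small values came up in the work of Calvert, Ganguly and Hammond \cite{CGH} on harmonic activation and transport. They proved $\M_n(\Z^2)\ge e^{-Cn\log n}$ and conjectured that a square spiral gives the true exponential rate. Cai, Kozma, Procaccia and Zhang \cite{CKPZ} removed the logarithm. Cai, Procaccia and Zhang \cite{CPZ} then proved the conjecture in the stronger form
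\begin{equation}\label{old}
\lambda^{-n+c\sqrt n}\le\M_n(\G)\le\lambda^{-n+C\sqrt n},
\end{equation}
with unspecified constants $c$ and $C$, where $\lambda(\Z^2)=(2+\sqrt3)^2$ and $\lambda(\T)=3+2\sqrt2$. They also treated the hexagonal lattice. To our knowledge \eqref{old} is the best previous estimate. It leaves the following question open.
\begin{center}
\emph{Does the $\sqrt n$ term have a limiting coefficient, and what is it?}
\end{center}
We answer it on $\Z^2$ and $\T$. Put
\[
\delta:=-\log_{2+\sqrt3}\Big(1-\frac1{8\sqrt3}\Big)=0.056877\ldots,
\]
\[
\beta(\Z^2):=\sqrt{10+4\delta-\delta^2}=3.19754\ldots,\qquad \beta(\T):=\sqrt6 .
\]

\begin{maintheorem}\label{main}
There are constants $C,c>0$ such that for $\G\in\{\Z^2,\T\}$ and all sufficiently large $n$,
\[
n^{-C}\,[\lambda(\G)]^{-n+\beta(\G)\sqrt n}\le\M_n(\G)\le n^{-c}\,[\lambda(\G)]^{-n+\beta(\G)\sqrt n}.
\]
\end{maintheorem}

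\begin{remark}
Thus the third term in the exponent is negative and of exact order $\log n$. We do not find its coefficient. On $\T$ a hexagonal spiral gives the upper bound. On $\Z^2$ the square spiral has the wrong coefficient (Remark \ref{spiral}), and we use an octagon filled by a double spiral and two serpentines.
\end{remark}

\begin{remark}
We have not determined the coefficient for the hexagonal lattice, and we do not improve \eqref{old} there.
\end{remark}

\textbf{Statements about constants.} From now on $\G\in\{\Z^2,\T\}$, and we drop it from the notation. The letters $C$ and $c$ denote positive constants that may change from line to line, except where $c$ is introduced as the index of a column. Numbered constants are fixed.

\section{Proof outline of Theorem \ref{main}}

A set with very small harmonic measure at $0$ is a maze: the walk has to traverse a long tunnel of width one. Each vertex of $A$ can support two steps of tunnel on $\Z^2$, and one step on $\T$. This gives the first-order term, as in \cite{CGH,CPZ}. The second-order term measures the unavoidable waste.

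\textbf{The source of the constant.} On $\T$ the only waste is the outer side of the outer wall, so $\beta$ is an isoperimetric constant. On $\Z^2$ the efficient walls are diagonal, and each reversal of the horizontal or vertical direction of the tunnel wastes one more step. A reversal also leaves a dead end, which helps the walk by the equivalent of $\delta$ steps. The dead end can be avoided where the outer wall is bevelled, but bevelling loses area. For an octagon with diagonal widths $a\le b$ and $f$ bevelled reversals at each of four corners, the problem becomes
\[
\text{minimize }\ a+b+\tfrac23(1+\delta)a-4\delta f\quad\text{subject to }\ \tfrac12ab-12f^2=3n .
\]
The minimum is $2\beta\sqrt n$.

\textbf{Enclose the origin} (Section \ref{s:lower}). For the lower bound, we close the maze with boundedly many extra vertices. We do so at the last level at which a sublevel set of the Green function has a short free boundary.

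\textbf{Escape from the enclosure} (Section \ref{s:out}). Beyond that level all free boundaries are long. An energy estimate then shows that leaving the maze costs a polynomial factor, plus a small fraction of waste that has already been incurred.

\textbf{Cross the enclosure} (Sections \ref{s:tri} and \ref{s:sq}). Inside, we bound the length of a shortest path. On $\Z^2$ we count walls in each row and column, and then combine the two counts.

From \cite{CPZ} we take the reduction to sets of polynomial diameter, and three ideas: counting the edges between wall and tunnel, gaining from vacant neighbors of a path, and bypassing a cluster along its surrounding loop. Section \ref{s:out} uses three classical tools: Moser's logarithmic energy inequality \cite{Mos}, extremal length \cite{Duf}, and random paths \cite[Chapter 2]{LP}.

\subsection{Organization of the paper}
Section \ref{s:pre} collects the tools, and Section \ref{s:upper} proves the upper bounds. Section \ref{s:lower} derives the lower bounds from two propositions, which are proved in Sections \ref{s:out}--\ref{s:sq}.

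\section{Preliminaries}\label{s:pre}

\subsection{Basic notations and properties for graphs}

\begin{itemize}
\item \textbf{Degree.} Let $d\in\{4,6\}$ be the degree and $\alpha:=\frac12(d+\sqrt{d^2-4})$. Then $\lambda=\alpha^2$ on $\Z^2$ and $\lambda=\alpha$ on $\T$.

\item \textbf{Complement.} For finite $A$, the infinite component of $A^c$ is denoted by $A^c_\infty$.

\item \textbf{Circuits.} Two vertices are $*$-adjacent if they lie on a common face. A \emph{circuit} $\Gamma$ is a cyclic sequence of at least four distinct vertices, two of which are $*$-adjacent exactly when they are consecutive. Its steps form a simple polygon, and $F$ always denotes the closed region that it bounds. If $\Omega$ is a finite component of $B^c$, then a shortest closed $*$-path in $B$ winding around $\Omega$ is a circuit.

A face contains at most two vertices of $\Gamma$, and they are consecutive. Hence an edge with both ends in $F$ lies in $F$. Also, a plane curve that avoids $F$ can be followed, face by face and within distance $2$, by a lattice path that avoids $F$.

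\item \textbf{Guide lines.} On $\Z^2$ let $\mathcal L$ consist of the linear forms $x+y$ and $x-y$. On $\T$ let it consist of the three linear forms (up to sign) that take the values $0,\pm1$ on edges. A \emph{guide line} is a level line of some $\ell\in\mathcal L$. Sets of guide lines are measured by the Lebesgue measure of their levels, and lines through vertices are ignored.

\item \textbf{Excess.} Put
\[
P:=\sum_{\ell\in\mathcal L}\big(\max_\Gamma\ell-\min_\Gamma\ell\big),\qquad e:=|\Gamma|-P .
\]
Each step of $\Gamma$ crosses a set of guide lines of measure $2$. Hence, as in Crofton's formula,
\begin{equation}\label{crofton}
\int(\text{number of crossings with }\Gamma-2)_+=2e,
\end{equation}
the integral being over guide lines. A guide line is \emph{bad} if it crosses $\Gamma$ more than twice, and hence at least four times. The bad lines have measure at most $e$. On any other guide line, each point outside $F$ is the start of a ray along that line which misses $F$.
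\end{itemize}

\begin{lemma}\label{sector}
Let $\pm\ell$ and $\ell'$ be distinct elements of $\mathcal L$. If the ray $\{\ell'=\ell'(z),\ \ell\ge\ell(z)\}$ misses $F$, then so does one of the two sectors
\[
\{\ell>\ell(z)+e,\ \ell'\ge\ell'(z)\},\qquad\{\ell>\ell(z)+e,\ \ell'\le\ell'(z)\}.
\]
\end{lemma}
\begin{proof}
Otherwise $\Gamma$ has a point in each sector. Both arcs of $\Gamma$ between these points avoid the ray, so both visit $\{\ell<\ell(z)\}$. Then the bad levels of $\ell$ cover an interval longer than $e$.
\end{proof}

\subsection{Properties of the random walk}

Let $\mathfrak a(x)=c\log|x|+O(1)$ be the potential kernel. For finite $A\ni0$ put
\[
g(x):=\sum_{y\in A}\HH_A(y)\,[\mathfrak a(x-y)-\mathfrak a(y)] .
\]
This is the Green function with pole at infinity \cite[Section 6.6]{LL10}. It is positive and harmonic on $A^c_\infty$, it vanishes elsewhere, and
\begin{equation}\label{Hg}
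\HH_A(y)=\frac1d\sum_{x\sim y}g(x),\qquad y\in A .
\end{equation}
The formula for $g$ shows that $g\le C\log(2+|x|+\diam A)$, and that $g(x)\ge1$ when $|x|\ge C(1+\diam A)$. We write $u:=\log g$ on $A^c_\infty$, and $\nabla u$ for its increment along an edge. By harmonicity, $|\nabla u|\le\log d$.

\begin{lemma}\label{energy}
\begin{enumerate}
\item Let $\phi$ have finite support in $A^c_\infty$. The sum of $|\nabla u|^2$ over the edges with $\phi=1$ at both ends is at most $\sum|\nabla\phi|^2$.
\item Let $\Sigma\subset A^c_\infty$ be finite. Suppose that $g$ does not decrease along any edge leaving $\Sigma$, with at most $N$ exceptions. The sum of $|\nabla u|^2$ over the non-exceptional edges with an end in $\Sigma$ is at most $2N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By harmonicity, $\sum_x\phi(x)^2\sum_{y\sim x}(g(y)/g(x)-1)=0$. Grouping by edges gives
\[
\sum_{xy\subset A^c_\infty}g(x)g(y)\Big(\frac{\phi(x)}{g(x)}-\frac{\phi(y)}{g(y)}\Big)^2=\sum|\nabla\phi|^2 .
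\]
An edge with $\phi=1$ at both ends contributes $2\cosh\nabla u-2\ge|\nabla u|^2$ on the left. This proves (1).

For (2), take $\phi=\mathbf 1_\Sigma$ in the first identity. An inner edge contributes at least $|\nabla u|^2$, a non-exceptional outgoing edge at least $\frac12|\nabla u|^2$, and an exceptional edge at least $-1$.
\end{proof}

The next lemma is Step 1 of \cite[Section 5]{CPZ}. By Lemmas 5.1, 5.3 and 5.4 there, one can delete distant subsets $D$, at a price of at most $2.1(2+1.6\log|D|)\le5^{|D|}$ each, until the diameter is polynomial.

\begin{lemma}[\cite{CPZ}]\label{remove}
If $\HH_A(0)>0$, there is $A'\subset A$ with $0\in A'$, $\diam A'\le C|A'|^C$ and $\HH_{A'}(0)\le5^{|A|-|A'|}\HH_A(0)$.
\end{lemma}

\subsection{Estimates for traversing probabilities}

\begin{lemma}\label{det}
Place weights $\omega_1,\dots,\omega_k\in(0,\frac13]$ at sites $i_1\le\dots\le i_k$ of $\{1,\dots,L\}$, at most three at each site. Let $v_i$ be the total weight at $i$, and put
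\[
\Delta:=\alpha^L\prod_j\Big(1-\frac{\omega_j}{\sqrt{d^2-4}}\Big).
\]
Suppose that $g_0=0$, that $g_1,\dots,g_{L+1}\ge0$, and that $(d-v_i)g_i\ge g_{i-1}+g_{i+1}$ for $1\le i\le L$. Then $g_{L+1}\le C\Delta g_1$. If all these inequalities are equalities and $\sum_{j\ge2}\alpha^{-(i_j-i_{j-1})}\le K$, then also $g_{L+1}\ge c(K)\Delta g_1$.
\end{lemma}
\begin{proof}
Let $M_j$ be the tridiagonal matrix with off-diagonal entries $-1$, whose diagonal is $d$ minus the first $j$ weights. The entries of $M_j^{-1}$ lie in $[0,1]$ and increase with $j$. Since $M_k^{-1}(1,L)=1/\det M_k$, we have $g_{L+1}\le g_1\det M_k$, with equality in the case of equalities. Moreover, $\det M_0$ is comparable to $\alpha^L$, and
\[
\det M_j=\big(1-\omega_jM_{j-1}^{-1}(i_j,i_j)\big)\det M_{j-1}.
\]
Solving the recursion without weights gives $M_0^{-1}(i,h)\le(d^2-4)^{-1/2}\alpha^{-|i-h|}$ and $M_0^{-1}(i,i)\ge(d^2-4)^{-1/2}-C\alpha^{-\min(i,L-i)}$. The second estimate proves the upper bound. The first estimate and the resolvent identity give
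\[
M_{j-1}^{-1}(i_j,i_j)\le(d^2-4)^{-1/2}+C\alpha^{-(i_j-i_{j-1})},
\]
which proves the lower bound.
\end{proof}

On $\Z^2$, a weight $\frac14$ multiplies $\Delta$ by exactly $\alpha^{-\delta}$.

\section{Proof of the upper bounds in Theorem \ref{main}}\label{s:upper}

Adding a distant vertex shows that $\M_n$ is non-increasing. So it suffices to construct sets with $n+O(1)$ vertices.

In both constructions $\diam A\le n$, and the mouth $x$ of the tunnel is adjacent to a vertex $y$ of a $*$-connected wall of diameter at least $c\sqrt n$. By the Beurling estimate \cite{LL04}, the walk from $y$ reaches distance $r\le c\sqrt n$ before returning to such a wall with probability at most $Cr^{-1/2}$. Optional stopping and \eqref{Hg} give
\begin{equation}\label{mouth}
g(x)\le d\,\HH_A(y)\le Cn^{-1/4}\log n .
\end{equation}

\subsection{The triangular lattice}
Write $\T=\Z+\Z e^{i\pi/3}$, and let $\|z\|$ be the graph distance to $0$. The set
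\[
\{\operatorname{Im}z\ge0,\ \|z\|\text{ even}\}\cup\{\operatorname{Im}z\le0,\ \|z-1\|\text{ odd}\}
\]
is a spiral path from $0$, made of half-hexagons of radii $1,2,3,\dots$. Its complement, the tunnel, is its image under $z\mapsto1-z$. Both paths are induced. Let $A$ consist of the first $n$ vertices of the spiral.

Suppose that $A$ ends after $j$ steps on the half-hexagon of radius $r$. Then $n=\frac32r(r-1)+j+1$, so $3r=\sqrt{6n}+O(1)$. The tunnel has walls on both sides until $j+O(1)$ steps along its half-hexagon of radius $r-1$. So its enclosed part has length $L=n-3r+O(1)$.

The vacant neighbors of $0$ are the first five vertices of the tunnel. By \eqref{Hg}, Lemma \ref{det} without weights, and \eqref{mouth},
\[
0<\HH_A(0)\le Cn^{-1/4}(\log n)\,\lambda^{-n+\sqrt{6n}} .
\]

\subsection{The square lattice}
Use the coordinates $(s,t)=(x+y+1,x-y)$. The vertices are the integer pairs with odd sum, and the steps are $(\pm1,\pm1)$. Between walls on the lines $t=3j$ and $t=3j+3$ runs a staircase of width one. A \emph{pocket} is a vacant vertex with one neighbor on the tunnel and three in $A$. Fix odd integers $I>J\ge3$ and an integer $f\ge1$.

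\textbf{The core.} Divide $[0,3I]\times[0,3J]$ into cells $(i,j)=[3i-3,3i]\times[3j-3,3j]$. A double spiral visits each cell once, as follows. It enters $(1,1)$ from below and turns at
\[
(1,1),\ (I,1),\ (I,J-1),\ (2,J-1),\ (2,3),\ (I-2,3),\ (I-2,J-3),\ \dots
\]
until it reaches the middle row. It runs along that row, and then retraces the image of its first half under the half-turn about the center. It leaves through the top of $(I,J)$.

Put into $A$ all vertices on the sides of cells that the spiral does not cross. Each of the $2J$ turns goes around a cell corner with odd coordinate sum. Take that corner as the origin and the cell as $[0,3]^2$. Then the tunnel passes through $(0,2),(1,1),(2,0)$, and $(2,2)$ is a pocket. The straight cells contain only staircases.

\textbf{The wings.} Let
\[
\mathsf K:=\{(1,-3),(2,-2),(3,-1),(3,1),(3,3)\},
\]
and let $\mathsf K'$ be its image under $s\mapsto-s$. Put $v_i:=(3+2i,-6i)$ and $w_i:=(3I-3-2i,-6i-3)$. Add to $A$:
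\begin{itemize}
\item the bends $v_i+\mathsf K'$ and $w_i+\mathsf K$, for $0\le i<f$;
\item the vertices of the segment from $v_i$ to $w_i+(3,3)$, for $0\le i\le f$;
\item the vertices of the segment from $v_i+(-1,-3)$ to $w_i$, for $0\le i<f$.
\end{itemize}
This is a serpentine below the core. Add also its image under the half-turn.

Relative to $w_i$, the tunnel passes through $(0,-2),(1,-1),(2,0),(1,1),(0,2)$, and $(2,2)$ is the only pocket. The bend contains two edges with both ends in $A$, and six edges from $A$ to the outside (counting the vertex shared by two bends once). The bends at $v_i$ are mirror images.

\textbf{The count.} We have obtained a single tunnel, of length $L$ say, with $k=2J+4f+O(1)$ pockets. Close its upper mouth by adding two consecutive tunnel vertices to $A$, and take the inner one as the origin. Put $a:=3J+12f$ and $b:=3I$.

Up to $O(1)$, the $4|A|$ half-edges at $A$ are as follows: $2L-k$ go to the tunnel, $3k$ to pockets, $16f$ to $A$, and $2(a+b)-8f$ to the outside. Hence
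\begin{equation}\label{count}
2|A|-L+\delta k=a+b+\tfrac23(1+\delta)a-4\delta f+O(1).
\end{equation}
The walls have density $\frac13$ in the octagon, so $3|A|=\frac12ab-12f^2+O(a+b)$.

Choose $f$ and $J$ with $a=6\sqrt n/\beta+O(1)$ and $f=\delta a/12+O(1)$, and let $I$ be minimal with $|A|\ge n$. Then $b=(6n+24f^2)/a+O(1)$, and the right side of \eqref{count} equals
\[
\frac{6n}a+\frac{\beta^2a}6+O(1)=2\beta\sqrt n+O(1).
\]
We have $|A|-n\le a+O(1)$, while each of the two outermost straight walls has more than $0.8a$ vertices. Delete half of the surplus from the free end of each, and move the two closing vertices accordingly. Each deletion shortens the tunnel by two steps, so the left side of \eqref{count} is unchanged.

At a pocket, $g$ is exactly a quarter of its value at the neighboring tunnel vertex. The distances between consecutive pockets along the tunnel are either at least $c\sqrt n$, or are the lengths of the vertical legs of the spiral, which grow linearly from the center. So the second part of Lemma \ref{det} applies with bounded $K$. With \eqref{Hg} and \eqref{mouth} it gives
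\[
0<\HH_A(0)\le Cn^{-1/4}(\log n)\,\alpha^{-L+\delta k}\le Cn^{-1/4}(\log n)\,\lambda^{-n+\beta\sqrt n}.
\]
This proves the upper bounds. \qed

\section{Proof of the lower bounds in Theorem \ref{main}}\label{s:lower}

In this section we assume Propositions \ref{inside} and \ref{outside} below. Let $|A|=n$ be large and $\HH_A(0)>0$.

\textbf{Step 1: reduce the diameter.} For $n'\le n$ we have $\sqrt n-\sqrt{n'}\le(n-n')/\sqrt n$. Since $\lambda>5$, it follows that
\[
5^{-(n-n')}\lambda^{-n'+\beta\sqrt{n'}}\ge\lambda^{-n+\beta\sqrt n}.
\]
By Lemma \ref{remove}, we may therefore assume that $\diam A\le Cn^C$. (If $|A'|$ is bounded, there are only finitely many choices of $A'$.)

\textbf{Step 2: enclose the origin.} Let $p$ minimize $g$ on $A^c_\infty$. By the minimum principle we may take $p$ adjacent to $A$. By \eqref{Hg}, $\HH_A(0)\ge g(p)/d$.

For $s\ge u(p)$, let $U_s$ be the component of $p$ in $\{p\}\cup\{x\in A^c_\infty:u(x)<s\}$. The \emph{front} $\mathcal F_s$ is the set of edges from $U_s$ to $A^c_\infty\setminus U_s$. The sets $U_s$ are finite and left-continuous in $s$, and they grow from $\{p\}$ to $A^c_\infty$. So for $W\ge6$ there is a largest level $s_0$ with $|\mathcal F_{s_0}|\le W$.

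Let $S$ be the set of outer ends of the edges in $\mathcal F_{s_0}$. Then $\Omega:=U_{s_0}$ is a finite component of the complement of $B:=A\cup S$. Let $\Gamma\subset B$ be a circuit around $\Omega$, with excess $e$, and put $m:=|A\setminus F|$. Since $p\in A^c_\infty$, the circuit contains a vertex of $S$. A neighbor $q\in\Omega$ of that vertex satisfies $u(q)\ge s_0-\log d$.

\textbf{Step 3: conclusion.} The first proposition concerns an arbitrary enclosure, and the second concerns the one just chosen.

\begin{proposition}\label{inside}
Let $\Omega$ be a finite component of $B^c$, let $\Gamma\subset B$ be a circuit around $\Omega$ with excess $e$, and put $N:=|B\cap F|$. Let $p,q\in\Omega$, with $q$ adjacent to $\Gamma$. If $g\ge0$ is harmonic on $\Omega$, then
\[
g(q)\le C\lambda^{N-\beta\sqrt N-e/4}g(p).
\]
\end{proposition}

\begin{proposition}\label{outside}
There is a choice of $W$, independent of $A$ and $n$, such that for large $n$,
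\[
s_0\ge-\tfrac14(m+e)-C\log n .
\]
\end{proposition}

In our case $n-m\le N\le n-m+W$. Hence, for large $n$,
\[
N-\beta\sqrt N\le n-\beta\sqrt n-m/2+W .
\]
Since $\log\lambda>1$, the two propositions give $g(p)\ge n^{-C}\lambda^{-n+\beta\sqrt n}$. This proves the lower bounds. \qed

\section{Escape from the enclosure}\label{s:out}

We prove Proposition \ref{outside}. In this section $n\ge W$, and constants do not depend on $W$. Put $R:=C_1(m+e+W)$, where $C_1$ is a large constant chosen in Lemma \ref{cone}.

On $S$ we have $u\le s_0+\log d$. By the maximum principle the same bound holds on $F\cap A^c_\infty$. So for $s\ge s':=s_0+2\log d+1$, the set $U_s$ contains $F\cap A^c_\infty$ and all its vacant neighbors. For such $s$ put $\Sigma_s:=U_s\setminus F$. Every edge of $\mathcal F_s$ starts in $\Sigma_s$. Every component of $\Sigma_s$ contains a neighbor of $S$, so there are at most $6W$ components.

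Draw a set of vertices together with its edges, and let $\Lambda(\cdot)$ be the measure of the guide lines meeting it. Let $s_1$ be the largest $s\ge s'$ with $\Lambda(\Sigma_s)\le R$. If there is none, put $s_1:=s'$.

\begin{lemma}\label{wide}
We have $s_1-s'\le CR/\sqrt{\log W}$.
\end{lemma}
\begin{proof}
Assume $s_1>s'$ and write $\Sigma=\Sigma_{s_1}$. The guide lines passing within a bounded distance of $\Sigma$ have measure at most $R+CW$. By \eqref{crofton}, at most $CR$ vertices of $\Gamma$ lie within distance $3$ of $\Sigma$. Let $M$ consist of these vertices, of $A\setminus F$, and of the first $CR$ vertices of a horizontal ray from $p$. Then $|M|\le CR$.

Fix $s\in[s',s_1]$. The edges from $U_s$ to the unbounded component of its complement form a cycle in the dual graph. This cycle contains $\mathcal F_s$, because by the maximum principle every component of $\{u\ge s\}$ is infinite. Its other edges lead to $A$. A face that meets both $\Sigma$ and $A$ meets $M$. So each maximal run of front edges begins within a bounded distance of $M$. If the whole cycle consists of front edges, it surrounds $p$ and has diameter at most $CR$, so again it passes next to $M$.

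Since $|\mathcal F_s|>W$, we can list $W$ front edges so that the $j$th is within distance $Cj$ of $M$. Give an edge at distance $r$ from $M$ the length $\varrho=(1+r)^{-1}$ if $r\le CW$, and $\varrho=0$ otherwise. Then
\[
\sum_{\mathcal F_s}\varrho\ge c\log W,\qquad\sum\varrho^2\le CR\log W .
\]
An edge belongs to $\mathcal F_s$ only if $s$ lies between the values of $u$ at its ends. Every edge of these fronts lies inside $\Sigma$ or in $\mathcal F_{s_1}$, and all other edges leaving $\Sigma$ end in $M$. By Lemma \ref{energy}(2), the sum of $|\nabla u|^2$ over the edges of these fronts is at most $CR$. Integrating over $s$ and applying the Cauchy--Schwarz inequality,
\[
c(s_1-s')\log W\le\sum\varrho\,|\nabla u|\le CR\sqrt{\log W}.\qedhere
\]
\end{proof}

\begin{lemma}\label{cone}
We have $s_1\ge-C\sqrt{WR}-C\log n-C\sqrt{m\log n}$.
\end{lemma}
\begin{proof}
For $s$ slightly larger than $s_1$ we have $\Lambda(\Sigma_s)>R$, and $u\le s_1$ on $\Sigma_s$. Growing from the neighbors of $S$ one vertex at a time, we find $\Sigma^*\subset\Sigma_s$ with at most $6W$ components and $R\le\Lambda(\Sigma^*)\le R+C$.

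Discard the bad guide lines and those passing within distance $10$ of $A\setminus F$. They have measure at most $e+Cm\le R/2$ if $C_1$ is large. Each remaining line that meets $\Sigma^*$ carries a ray from $\Sigma^*$ which misses $F$. By pigeonholing, a set of these rays of measure at least $cR/W$ have the same direction and start in the same component. They therefore start within distance $CR$ of one vertex $o\in\Sigma^*$. By Lemma \ref{sector}, each ray eventually runs along one side of a sector that misses $F$, has angle in $[\pi/3,2\pi/3]$, and has its apex within distance $CR$ of $o$.

Choose a random curve as follows. Pick one of the rays uniformly. Follow it for a distance that is uniform in $[C_2R,2C_2R]$, where $C_2$ is large enough to pass the apex. Then go straight on in a direction that is uniform in the middle third of the sector.

The curve misses $F$. Its first part passes within distance $10$ of a given point $z$ with probability at most $CW/R$. For its second part this probability is at most $C/(R+|z-o|)$: use the random turning point for nearby $z$, and the random direction for distant $z$. So if $C_1$ is large, the curve stays at distance $10$ from $A\setminus F$ with probability at least $\frac12$. Condition on this event.

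Follow the curve by a self-avoiding lattice path in $A^c_\infty\setminus F$ that starts in $\Sigma^*$. Stop the path at distance $n^C$ from $o$, where $u\ge0$. If $\theta$ denotes the probability that the path uses a given edge, then
\[
-s_1\le\sum\theta\,|\nabla u| .
\]
We apply the Cauchy--Schwarz inequality on each scale. Let $C_3$ be large compared with $C_2$.

Within distance $C_3R$ of $o$ we have $\sum\theta^2\le CW$. By \eqref{crofton}, only $CR$ vertices of $\Gamma$ lie within distance $2C_3R$ of $o$. Apply Lemma \ref{energy}(1) to a linear cutoff times the indicator of $A^c_\infty\setminus F$. The sum of $|\nabla u|^2$ over the relevant edges is at most $CR$, so this ball contributes at most $C\sqrt{WR}$.

Next take the edges at distance between $r$ and $2r$ from $o$, where $r=2^jC_3R$. Here $\sum\theta^2\le C$, and the edges with $\theta>0$ are at distance at least $cr$ from $F$. Apply Lemma \ref{energy}(1) to a cutoff of width $cr$ around them, times the indicator of $A^c_\infty$. The sum of $|\nabla u|^2$ is at most $C(1+m_j)$, where $m_j$ counts the points of $A\setminus F$ at distance between $r/2$ and $4r$ from $o$. There are at most $C\log n$ scales and $\sum m_j\le Cm$. So they contribute at most
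\[
C\sum_j\sqrt{1+m_j}\le C\log n+C\sqrt{m\log n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{outside}]
Fix $W$ so large that the bound in Lemma \ref{wide} is at most $\frac18(m+e+W)$. By the AM--GM inequality, Lemma \ref{cone} gives $s_1\ge-\frac18(m+e)-C(W)\log n$. Combining the two bounds proves the proposition.
\end{proof}

\section{Enclosed paths on the triangular lattice}\label{s:tri}

We prove Proposition \ref{inside} on $\T$. We may assume $B\subset F$. Let $L$ be the distance from $p$ to $q$ in $\Omega$.

\begin{lemma}
We have $L\le N-|\Gamma|/2$.
\end{lemma}
\begin{proof}
View a component $K$ of $B$ as an induced plane graph. Take a face of this graph other than a lattice triangle, and let $l$ be the length of its boundary walk. The vertices of the face that are adjacent to $K$ form a closed walk, which we call its loop. The loop avoids $B$. A corner of angle $j\pi/3$ contributes $j-2$ steps to it. So its length is $l+6$ for the unbounded face and $l-6$ for a bounded one.

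By Euler's formula, $l-2$ summed over all faces equals $2|K|-4$. Hence the outer loop of $K$ has length at most $2|K|+4$. For the component $K_0$ containing $\Gamma$, the unbounded face has $l=|\Gamma|$. So the face of $K_0$ containing $\Omega$ has a loop of length at most $2|K_0|-|\Gamma|$.

First ignore all components except $K_0$. The horizontal line through $p$ leads, on the two sides of $p$, to vertices $p_1$ and $p_2$ of this loop. The vertex $q$ is also on the loop. The three vertices cut it into three arcs, and the arc between $p_1$ and $p_2$ is at least as long as the segment $p_1p_2$. So there are two walks from $p$ to $q$, through $p_1$ and through $p_2$, whose total length is at most that of the loop. One of them has length at most $|K_0|-|\Gamma|/2$.

Now restore the other components one at a time. Since $q$ is adjacent to $\Gamma$, both $p$ and $q$ lie in the unbounded face of each such $K$. Suppose that the current walk meets $K$. Take the stretch from just before its first visit to just after its last, and replace it by the shorter arc of the outer loop. This adds at most $(|K|+2)-2=|K|$ steps.
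\end{proof}

By Lemma \ref{det} without weights, it remains to prove $N-L\ge\sqrt{6N}+e/4-C$. We may assume $N-L\le\sqrt{6N}+e/4$. Since $N-L\ge(P+e)/2$, both $e$ and $N-L$ are then $O(\sqrt N)$.

The smallest lattice hexagon containing $\Gamma$ has perimeter $P$. The regular hexagon has the largest area for a given perimeter, so by Pick's formula this hexagon contains at most $P^2/12+P/2+1$ vertices. It contains $B$ and a shortest path, which together have at least $2N-O(\sqrt N)$ vertices. Hence $P\ge\sqrt{24N}-C$, and $N-L\ge\sqrt{6N}+e/2-C$. \qed

\section{Enclosed paths on the square lattice}\label{s:sq}

We prove Proposition \ref{inside} on $\Z^2$. We may assume that $B\subset F$ and that $N$ is large. The vertices of $B$ are called \emph{walls}.

Among the shortest paths from $p$ to $q$ in $\Omega$, choose $\gamma$ to minimize the number of sign changes in its sequence of horizontal steps, plus the corresponding number for its vertical steps. Let it have $L_x$ horizontal and $L_y$ vertical steps. The path $\gamma$ is induced.

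A \emph{side step} is an edge from $x\in\gamma$ to $z\in\Omega\setminus\gamma$. It is \emph{deep} if $z$ has a neighbor in $\Omega\setminus\gamma$. Harmonicity gives $g(z)\ge\frac14g(x)$ for every side step, and $g(z)\ge\frac4{15}g(x)$ for a deep one. Let there be $k$ side steps, of which $k'$ are deep. Put
\[
\delta':=-\log_\alpha\Big(1-\frac4{15\sqrt{12}}\Big)>\delta+0.0039,
\]
\[
\mathsf E:=(N-L_x)+(N-L_y)+\delta k+(\delta'-\delta)k' .
\]
By Lemma \ref{det}, $g(q)\le C\alpha^{2N-\mathsf E}g(p)$. So our goal is
\begin{equation}\label{goal}
\mathsf E-e/2\ge2\beta\sqrt N-C .
\end{equation}

After a reflection and a shift of coordinates, the smallest rectangle with diagonal sides that contains $\Gamma$ is
\[
\mathcal R=\{|x+y|\le b/2,\ |x-y|\le a/2\},\qquad a\le b .
\]
Put $w:=(a+b)/2$, so that $|\Gamma|=2w+e$. Column $c$ meets $\mathcal R$ in a segment of length $\rho(c):=\min(a,w-2|c|)$. Let $Z:=B\cup\gamma$, and let $Y$ be the set of vertices of $\mathcal R\setminus Z$. A subscript $c$ denotes intersection with column $c$. Everything said below about columns applies also to rows, with $x$ and $y$ exchanged.

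\subsection{Counting walls in columns}

A \emph{visit} is a maximal subpath of $\gamma$ within one column. There are $L_x+1$ visits. A visit is a \emph{right cap} if $\gamma$ enters it from the left and leaves it to the left. Left caps are defined symmetrically. A cap has at least three vertices.

Let $\nu_c$ be the number of steps of $\gamma$ between columns $c$ and $c+1$, and put
\[
H_x:=\max_c\min(3\nu_c,\rho(c)).
\]
Let the maximum be attained at $c^*$. As $c$ increases, $\nu_c$ decreases only by $2$ at a right cap and by $1$ at an end of $\gamma$. So the columns $c>c^*$ contain at least $J_x:=(\lfloor H_x/6\rfloor-1)_+$ right caps. \emph{Mark} the $J_x$ leftmost of them. Then
\begin{equation}\label{marked}
\#\{\text{marked right caps in columns}>c\}\le\nu_c/2\qquad\text{for }c\ge c^*.
\end{equation}
In the same way, mark the $J_x$ rightmost left caps in the columns $c\le c^*$.

The \emph{shadow} of a marked right (left) cap is its translate by one step to the right (left). Shadows lie in $F$ and are disjoint from $\gamma$. No column contains shadows of both kinds. A marked cap is \emph{flat} if its shadow consists of three consecutive vertices of $\Gamma$. Let $f_1$ and $f_2$ be the numbers of flat right and left caps. Let $f_3$ and $f_4$ be the corresponding numbers for rows, at the top and the bottom.

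Finally, a column is \emph{porous} if it contains two adjacent vertices of $F\setminus Z$.

\begin{lemma}\label{columns}
Let $X$ be $0.0039$ times the larger of the number of porous columns and the number of porous rows. Then
\[
\mathsf E\ge|\Gamma|+\tfrac13(1+\delta)(H_x+H_y)-\delta\sum_{i=1}^4f_i+X-C .
\]
\end{lemma}
\begin{proof}
The columns meet $F$ in closed intervals whose ends are on $\Gamma$. Between consecutive columns, $F$ consists of trapezoids, each bounded by two non-vertical steps of $\Gamma$. Since $F$ is a disc, the total number of intervals is one plus half the number of non-vertical steps.

Call visits and shadows \emph{objects}. An interval that contains $j$ objects is divided into $j+1$ \emph{gaps}. A gap includes the end vertices of the objects that bound it. We claim that every gap contains a wall. This is clear for the extreme gaps. Suppose that an inner gap contains none. By symmetry there are three cases.
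\begin{itemize}
\item \emph{The gap joins two visits.} A straight segment is the only shortest path between its ends, so the gap lies in $\gamma$. This is impossible.
\item \emph{The gap joins the shadow of a right cap to a visit above it.} The top vertex of the cap is then joined to the visit by a vacant path that goes only right and up. So the part of $\gamma$ between them also goes only right and up. But the neighbors of that top vertex on $\gamma$ are to its left and below it.
\item \emph{The gap joins two shadows of right caps.} The nearest ends of the caps are at some vertical distance $j$, and the gap gives a path of length $j+2$ between them. The part of $\gamma$ between them is no longer, so it must go one step left, $j$ steps vertically, and one step right. Rerouting it through the gap changes the horizontal signs $+,-,+,-$ into $+,+,-,-$, and keeps the vertical signs. This contradicts the choice of $\gamma$.
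\end{itemize}

Each vertical step of $\Gamma$ lies in a gap or in a shadow. A gap containing $j$ such steps has at least $j+1$ walls. It has at least $j+2$ if it is \emph{split}, meaning that its walls are not consecutive. For a shadow, let $i$ be the number of walls other than its end vertices, and let $j$ be the number of steps of $\Gamma$ in it. Counting all walls gives
\[
N\ge L_x+2J_x+\tfrac12|\Gamma|+\sum_{\text{shadows}}\big(i-\tfrac j2\big)+\#\{\text{split gaps}\}.
\]
Always $j\le2i$. If an inner vertex of the shadow is vacant, the cap has a horizontal side step. Otherwise $j\le i+1$, so $i-j/2\ge\frac12$ unless the cap is flat. Thus each marked cap that is not flat contributes at least $\delta$, either to the sum or to $\delta k$.

In a porous column, take a maximal run of at least two vertices of $F\setminus Z$. If a vertex of the run is adjacent to $\gamma$, it is the end of a deep side step. Otherwise the run meets no object and is bounded by two walls, so its gap is split. Hence the number of porous columns is at most $k'+\#\{\text{split gaps}\}$.

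Now add the inequalities for columns and rows, and use $2J_x\ge H_x/3-4$.
\end{proof}

Since $f_1+f_2\le H_x/3$ and $f_3+f_4\le H_y/3$, the lemma implies
\begin{equation}\label{crude}
\mathsf E\ge|\Gamma|+\tfrac13(H_x+H_y)-C .
\end{equation}

\begin{remark}\label{spiral}
For the square spiral of \cite{CGH}, closed at its mouth, $a$, $b$, $H_x$ and $H_y$ are all asymptotic to $\sqrt{6n}$. By \eqref{crude}, its coefficient is at least $\frac43\sqrt6>3.26>\beta$.
\end{remark}

\subsection{Defects and corners}

In proving \eqref{goal} we may assume
\begin{equation}\label{assume}
\mathsf E-e/2\le2\beta\sqrt N .
\end{equation}
By \eqref{crude}, $|\Gamma|$ and $\mathsf E$ are then $O(\sqrt N)$. We write $\epsilon_c$ for nonnegative errors whose sum over all columns meeting $\mathcal R$ is $O(\sqrt N)$. They may change from line to line.

\begin{lemma}\label{defects}
We have $|Z|=3N+O(\sqrt N)$, $\big||Z_c|-3\nu_c\big|\le\epsilon_c$ and $|\nu_c-\nu_{c-1}|\le\epsilon_c$. A column that is not porous has at most $\epsilon_c$ vertices in $F\setminus Z$.
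\end{lemma}
\begin{proof}
Let $V_c$ be the number of visits to column $c$. Visits are separated by walls, and there is a wall above and below them all. So $|B_c|\ge V_c$, and $\sum_c(|B_c|-V_c)=N-L_x-1$. In particular the terms of $\mathsf E$ are nonnegative, and each is $O(\sqrt N)$. This gives the estimate for $|Z|$. It also shows that only $O(\sqrt N)$ pairs of successive walls in a column have no visit between them. The same holds for rows.

Suppose that $\gamma$ passes straight through a vertex, say vertically through $(0,0)$. One of $(\pm1,1)$ is off $\gamma$, say $(1,1)$. Then either $(1,0)$ and $(1,1)$ are both walls, or one of them is the end of a side step. So $\gamma$ has $O(\sqrt N)$ straight vertices.

A visit with $j$ vertices contains $|j-2|$ straight vertices, unless it contains an end of $\gamma$. In particular there are $O(\sqrt N)$ caps. Therefore $|\nu_c-\nu_{c-1}|$, $|V_c-\nu_c|$, $|B_c|-V_c$ and $\big||\gamma_c|-2V_c\big|$ are all at most $\epsilon_c$.

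Finally, in a column that is not porous, a vertex of $F\setminus Z$ is the end of a side step or has a wall directly above and below it.
\end{proof}

Put $h_i:=(f_i-e/2)_+$. Let $T_1$ be the triangle formed by the points of $\mathcal R$ within horizontal distance $3h_1$ of its right corner. Define $T_2$, $T_3$ and $T_4$ likewise at the left, top and bottom corners.

\begin{lemma}\label{corner}
We have $|Y\cap T_i|\ge3h_i^2-O(\sqrt N)$.
\end{lemma}
\begin{proof}
Take $i=1$, and a column $c$ at distance $s=w/2-c\le3h_1$ from the corner. Since $6h_1\le H_x\le\rho(c^*)$, we have $c\ge c^*$ and $\rho(c)=2s$. Suppose that column $c$ meets $F$. Orient $\Gamma$ counterclockwise. Let $\mathcal I$ be the set of its upward steps that are vertical or lie in $\{x\ge c\}$.

Choose vertices $(x',y')$ and $(x'',y'')$ of $\Gamma$ on the sides $y-x=a/2$ and $x+y=-b/2$ of $\mathcal R$. The arc from the first to the second has at least $y'-y''$ downward steps. The other arc contains a rightmost vertex of $\Gamma$. So it has at least $(c-x')+(c-x'')$ non-vertical steps in $\{x\le c\}$. Together these are at least $2c+w=2w-2s$ steps, none of them in $\mathcal I$. Hence $|\mathcal I|\le2s+e$.

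On the other hand, from any point of $F$ in column $c$, a horizontal line to the right leaves $F$ through an upward step. So at least $|Z_c|-\epsilon_c$ steps of $\mathcal I$ lie in $\{x\ge c\}$. By \eqref{marked} and Lemma \ref{defects}, at least $f_1-\nu_c/2-\epsilon_c$ flat right caps have their shadows to the left of column $c$. Each gives two more steps of $\mathcal I$. Therefore
\[
|Z_c|+2f_1-\nu_c\le2s+e+\epsilon_c .
\]
By Lemma \ref{defects}, $|Z_c|\le3(s-h_1)_++\epsilon_c$. This bound also holds if the column misses $F$. To finish, sum over $c$ and use
\[
\int_0^{3h}\big(2s-3(s-h)_+\big)\,ds=3h^2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{inside}}

Put $\Pi_x:=w-H_x$, $t_x:=a-H_x\ge0$, and
\[
\sigma_x(c):=(\rho(c)-H_x)_+=\min\big(t_x,(\Pi_x-2|c|)_+\big),\qquad D_x:=H_xw-\tfrac12H_x^2-|Z| .
\]
By Lemma \ref{defects} and the definition of $H_x$, we have $|Z_c|\le H_x+\epsilon_c$. Hence
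\begin{equation}\label{D}
D_x=\sum_c\big(|Y_c|-\sigma_x(c)\big)+O(\sqrt N),\qquad|Y_c|-\sigma_x(c)\ge-\epsilon_c .
\end{equation}
The triangles $T_1$ and $T_2$ lie in columns where $\sigma_x=0$. So $D_x\ge3(h_1^2+h_2^2)-O(\sqrt N)$.

From here on we divide lengths, numbers of columns, and the quantities $\mathsf E,e,X,h_i$ by $\sqrt N$. We divide areas and numbers of vertices by $N$. All errors become $O(N^{-1/2})$, and we omit them. We have $3\le H_xw$ and $w\le C$, so $H_x$ is bounded away from $0$. Since $\frac12-2\delta>\frac13$, Lemma \ref{columns} and the definition of $D_x$ give
\begin{equation}\label{E}
\mathsf E-\frac e2\ge2w+\frac{1+\delta}3(H_x+H_y)-\delta\sum_ih_i+\frac e3+X,\qquad w=\frac{3+D_x}{H_x}+\frac{H_x}2 .
\end{equation}
So far each of $D_x$ and $D_y$ accounts for two corners. The sharp constant requires
\begin{equation}\label{both}
D_x+D_y\ge6\sum_{i=1}^4h_i^2 .
\end{equation}
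We first use the weaker information to locate the parameters, and then prove \eqref{both}.

\textbf{Step 1: a priori bounds.} Put $\kappa:=5+2\delta-\delta^2$ and $H_0:=\sqrt{18/\kappa}=1.8767\ldots$. Insert $h_1+h_2\le\sqrt{2D_x/3}$ and its analogue for rows into \eqref{E}, and complete squares. By \eqref{assume},
\begin{equation}\label{budget}
\sum_{j\in\{x,y\}}\frac1{H_j}\Big[\frac\kappa6(H_j-H_0)^2+\Big(\sqrt{D_j}-\frac{\delta H_j}{\sqrt6}\Big)^2\Big]+\frac e3+X\le2\beta-2\sqrt{2\kappa}<0.00102 .
\end{equation}
For $j\in\{x,y\}$ this gives
\[
1.82\le H_j\le1.93,\qquad D_j\le0.008,\qquad e\le0.0031 .
\]
Since $\Pi_j=(3+D_j)/H_j-H_j/2$, we also get $0.58\le\Pi_j\le0.75$.

Let $\pi_x$ be the rescaled number of porous columns. Then $\pi_x\le X/0.0039\le0.262$. We also need a joint bound. Write the term of \eqref{budget} that contains $D_y$ as $0.00102r^2$, with $0\le r\le1$. Then $6(h_3+h_4)\le\sqrt{24D_y}\le0.22+0.22r$, and $\pi_x\le0.262(1-r^2)$. Therefore
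\begin{equation}\label{joint}
6(h_3+h_4)+\pi_x\le0.53 .
\end{equation}
Finally, $3h_i\le0.16$ and $a\ge1.82$, so the four triangles are disjoint.

\textbf{Step 2: the center lies in $F$.} Let $Q:=\{|x|\le\Pi_x/2,\ |y|\le\Pi_y/2\}$. On $Q$ we have $|x\pm y|\le0.75$. Suppose that a point of $Q$ is outside $F$. Move from it along a path outside $F$ until one of $x\pm y$ has changed by slightly more than $e$. On the way we meet a guide line that is not bad.

By Lemma \ref{sector}, $F$ then misses a quadrant with diagonal sides whose apex satisfies $|x\pm y|\le0.76$. Since $b/2\ge a/2\ge0.91$, this quadrant contains a corner square of $\mathcal R$ of area $0.15^2/2>0.011$. That square lies in columns with $\sigma_x=0$ or in rows with $\sigma_y=0$. By \eqref{D}, this contradicts $D_x,D_y\le0.008$. So $Q\subset F$.

By \eqref{D} and Lemma \ref{defects}, we obtain the following fact, up to the errors $\epsilon_c$.
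\begin{quote}
$(*)$ If column $c$ is not porous, it contains at least $\sigma_x(c)$ points of $Y$ in rows where $\sigma_y=0$.
\end{quote}
Among the columns $|c|<\Pi_x/2$, those that are not porous have measure at least $0.31$. So $(*)$ and \eqref{D} for rows give
\[
\int_0^{0.31}\min(t_x,s)\,ds\le D_y\le0.008 .
\]
Hence $t_x<0.03$, and likewise $t_y<0.03$.

\textbf{Step 3: proof of \eqref{both}.} The top and bottom corners of $\mathcal R$ have abscissas $\pm(\Pi_x-t_x)/2$, and $\sigma_x=t_x$ between them. Let $K_x$ be the set of columns meeting $T_3\cup T_4$, and put $O_x:=\int_{K_x}\sigma_x$. Then
\[
O_x\le t_x\big(3h_3+3h_4+t_x/2\big).
\]
Consider the columns between these two corners that are neither porous nor in $K_x$. By \eqref{joint} and the bounds $\Pi_x\ge0.58$ and $t_x<0.03$, their measure is at least
\[
\Pi_x-t_x-3(h_3+h_4)-\pi_x\ge3h_3+3h_4+t_x/2 .
\]
By $(*)$, they contain a set $Y^x\subset Y$ of size at least $O_x$ that lies in rows with $\sigma_y=0$. This set avoids all four triangles. Symmetrically, there is a set $Y^y\subset Y$ of size at least $O_y$ that lies in columns with $\sigma_x=0$ and avoids the triangles.

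In \eqref{D}, keep only the columns that are in $K_x$ or have $\sigma_x=0$. They contain $Y^y$ and all four triangles. By Lemma \ref{corner},
\[
D_x\ge3\sum_ih_i^2+O_y-O_x .
\]
Adding the same inequality for $D_y$ proves \eqref{both}.

\textbf{Step 4: conclusion.} Let $H:=(H_x+H_y)/2$. By the definitions of $D_x$ and $D_y$, convexity, and \eqref{both},
\[
6\le2Hw-H^2-6\sum_ih_i^2 .
\]
Substituting this lower bound for $2w$ in \eqref{E}, we get
\[
\mathsf E-\frac e2\ge\frac6H+\frac{5+2\delta}3H+\sum_{i=1}^4\Big(\frac{6h_i^2}H-\delta h_i\Big)\ge\frac6H+\frac{10+4\delta-\delta^2}6H\ge2\beta .
\]
Square roots of the omitted errors entered only the numerical bounds of Steps 1--3, which have room to spare. In \eqref{both} and in the last display the error is $O(N^{-1/2})$. Undoing the rescaling gives \eqref{goal}. This proves Proposition \ref{inside}, and with it Theorem \ref{main}. \qed

\end{document}
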